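\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\gso}{\mathfrak{so}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\La}{\Lambda}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\begin{document}

\title[]{Braid group and multivariate $q$-Racah polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid group on three strands acts on the multiplicity spaces of the third tensor power of a $U_q(\g)$-module. Modules whose highest weight is a multiple of a cominuscule weight are considered. On the multiplicity spaces which generalize those of $U_q(\gsl_2)$, the half twist is shown to be an explicit multiple of the matrix of the multivariate $q$-Racah polynomials of van Diejen and Stokman. This is deduced from a rigidity theorem: for a three-parameter family of spectra indexed by the partitions in a rectangle, the Yang--Baxter equation with spectral parameter has exactly one solution with scalar full twist. Summation formulas for the polynomials follow.
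\end{abstract}

\maketitle

\section{Introduction}

This paper carries the connection between the braid group and the $q$-Racah polynomials over to quantum groups of higher rank and to polynomials in several variables. It also shows that this connection is forced by the Yang--Baxter equation.

Let $S_1,S_2$ be the normalized braid matrices on a multiplicity space of three copies of the spin-$s$ representation of $U_q(\gsl_2)$. Cramp\'e, Vinet and Zaimi proved in \cite[Theorem 3.1]{CVZ} that
\begin{equation}\label{eq:old}
S_1S_2S_1=m_qP,
\end{equation}
where $P$ is a matrix of $q$-Racah polynomials and $m_q$ is an explicit product. Their proof starts from the known expression of the $6j$-symbols of $U_q(\gsl_2)$ \cite{KR} and from the Askey--Wilson algebra. The same matrices occur in Curtin's classification of spin Leonard pairs \cite{Cu}, and the underlying algebra was studied further in \cite{CPVZ}.

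The multivariate $q$-Racah polynomials of van Diejen and Stokman \cite{vDS} are truncations of the Koornwinder polynomials \cite{Ko}. Their degrees and their support are both labelled by the partitions contained in an $r\times N$ rectangle, and they depend on an additional parameter $t$. They differ from the Gasper--Rahman polynomials, which arise in rank one from more than three tensor factors \cite{GIV}.

We prove that \eqref{eq:old} holds with these polynomials when $\gsl_2$ is replaced by $\gsl_{2r}$, $\gsp_{2r}$, $\gso_{4r}$, $\gso_n$ or $\mathfrak e_7$, and the spins by multiples of a cominuscule weight (Theorem \ref{thm:main}). The parameter $t$ is then $q^2$, $q$, $q^4$, $q^{n-4}$ or $q^8$ respectively. Further multiplicity spaces of $\gsl_{2r}$ give every positive even power of $q$. No formula for the $6j$-symbols is assumed. The key point is that the braid matrices admit a spectral parameter, and that their eigenvalues, as functions of this parameter, determine the whole representation (Theorem \ref{thm:rigid}). This rigidity holds for all values of three continuous parameters in $(0,1)$, and a solution exists for all of them (Corollary \ref{cor:rep}). The theorem of \cite{CVZ} is the case $r=1$.

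The closest results in higher rank concern type $A$. For symmetric powers, one meets the $q$-Racah polynomials in one variable again \cite{MMS,AMS}. For a rectangular representation $V$, Fang and Zhou \cite{FZ} recently identified the pure braid operators on the invariants of $V\otimes V^*\otimes V\otimes V^*$ with exterior powers of one-row operators; see also \cite{KM}. This overlaps with the case $\g=\gsl_{2r}$, $\lambda=2s\omega$ below. There $t=q^2$ and the polynomials are determinants of polynomials in one variable, a reduction which is not available for general $t$. The idea that braiding eigenvalues should determine Racah matrices is the eigenvalue hypothesis of \cite{IMMM}. Theorem \ref{thm:rigid} proves a version of it with spectral parameter, for the spectra considered here and in any dimension.

Section \ref{sec:reps} describes the representations and the eigenvalues of their $R$-matrices. Section \ref{sec:braid} introduces the polynomials, solves the Yang--Baxter equation and derives the main results. Section \ref{sec:formulas} extracts formulas for the polynomials. Concluding remarks and two appendices follow.

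\section{$U_q(\g)$ algebra and its cominuscule representations}\label{sec:reps}

We take $0<q<1$ throughout. Let $\g$ be a simple Lie algebra with highest root $\theta$ and Weyl vector $\rho$, and normalize $(\theta,\theta)=2$. The irreducible $U_q(\g)$-module of type $1$ and highest weight $\lambda$ is denoted by $V(\lambda)$.

\subsection{Tensor product decomposition}

A fundamental weight $\omega$ is cominuscule if its simple root has coefficient one in $\theta$. We consider the following pairs $(\g,\omega)$, said to be of tube type, with their invariants $r$ and $d$. The other cominuscule weights are treated in Remark \ref{rem:levi}.
\[
\begin{array}{c|ccccc}
(\g,\omega)&(\gsl_{2r},\omega_r)&(\gsp_{2r},\omega_r)&(\gso_{4r},\omega_{2r})&(\gso_n,\omega_1),\ n\ge5&(\mathfrak e_7,\omega_7)\\ \hline
r&r&r&r&2&3\\
d&2&1&4&n-4&8
\end{array}
\]
In each case there are orthogonal long roots $\beta_1,\dots,\beta_r$ such that
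\begin{equation}\label{eq:beta}
2\omega=\beta_1+\dots+\beta_r,\qquad (\rho,\beta_i)=1+d(r-i).
\end{equation}
In the usual coordinates they are respectively $\epsilon_i-\epsilon_{2r+1-i}$, $2\epsilon_i$, $\epsilon_{2i-1}+\epsilon_{2i}$, $\epsilon_1\pm\epsilon_2$, and the highest roots of the subdiagrams $E_7\supset D_6\supset A_1$ containing the last node.

For $\bj=(j_1\ge\dots\ge j_r\ge0)$, with entries all in $\mathbb Z$ or all in $\frac12+\mathbb Z$, put $M_\bj=V(\sum_ij_i\beta_i)$. We write $M_s=M_{(s,\dots,s)}=V(2s\omega)$. This module is self-dual. The Clebsch--Gordan rule takes the form \cite{Li}
\begin{equation}\label{eq:CG}
M_s\otimes M_\ell=\bigoplus_{\bj}M_\bj,\qquad s+\ell\ge j_1\ge\dots\ge j_r\ge|s-\ell|,\quad j_i\in s+\ell+\mathbb Z .
\end{equation}

\subsection{The $R$-matrix}

The next statement is obtained with the tensor product graph method \cite{DGZ}. A proof is included in Appendix \ref{app:R}.

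\begin{prop}\label{prop:R}
Let $\check R(u)$ be the operator on $M_s^{\otimes2}$ which acts on $M_\bj$ by
\begin{equation}\label{eq:Reig}
\prod_{i=1}^r\prod_{k=1}^{j_i}\frac{u-q^{2k+d(r-i)}}{1-uq^{2k+d(r-i)}}.
\end{equation}
Then $\check R(0)$ is proportional to the braiding of $U_q(\g)$. On $M_s^{\otimes3}$, the operators $\check R_1=\check R\otimes1$ and $\check R_2=1\otimes\check R$ satisfy
\[
\check R_1(u)\check R_2(uv)\check R_1(v)=\check R_2(v)\check R_1(uv)\check R_2(u).
\]
\end{prop}

\subsection{Multiplicity spaces}

The operators $\check R_i(u)$ act on
\begin{equation}\label{eq:H}
H_\lambda=\Hom_{U_q(\g)}(V(\lambda),M_s^{\otimes3})=\bigoplus_{M_\bj\subset M_s^{\otimes2}}\Hom_{U_q(\g)}(V(\lambda),M_\bj\otimes M_s).
\end{equation}
Let $\La$ be the set of partitions $\mu=(N\ge\mu_1\ge\dots\ge\mu_r\ge0)$. We call $\lambda$ \emph{admissible}, with data $(a,h,N)\in\mathbb Z_{\ge0}^3$, if the summand of \eqref{eq:H} has dimension one for
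\begin{equation}\label{eq:adm}
j_i=a+h(r-i)+\mu_i,\qquad\mu\in\La,
\end{equation}
and vanishes for all other $\bj$.

\begin{prop}\label{prop:adm}
Let $s,\ell\in\frac12\mathbb Z_{\ge0}$ with $s+\ell\in\mathbb Z$, and put
\[
a=|s-\ell|,\qquad N=\min(2s,s+\ell)-a-h(r-1).
\]
If $N\ge0$, the following weights are admissible with data $(a,h,N)$:
\begin{itemize}
\item[(i)] $\lambda=2\ell\omega$, with $h=0$, for every pair of tube type;
\item[(ii)] $\lambda=(2\ell-h)\omega_r+rh\,\omega_1$, with $0\le h\le2\ell$, for $\g=\gsl_{2r}$.
\end{itemize}
\end{prop}

\begin{proof}
By self-duality, the dimension of a summand of \eqref{eq:H} is the multiplicity of $M_\bj$ in $V(\lambda)\otimes M_s$. Case (i) thus follows from \eqref{eq:CG}.

In case (ii), view $\lambda$ as a partition of $2r\ell$ with at most $r$ rows. The multiplicity is the coefficient of the Schur function of $\lambda$ in the skew Schur function of $\nu/((2s)^r)$, where
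\[
\nu=(s+\ell+j_1,\dots,s+\ell+j_r,\ s+\ell-j_r,\dots,s+\ell-j_1).
\]
It vanishes unless $\nu$ is a partition containing $((2s)^r)$ and the skew diagram has no column longer than $r$. These conditions read $j_1\le s+\ell$ and $j_r\ge a$. When they hold, the skew diagram consists of two straight shapes with no common row or column. The multiplicity is then that of $\mathrm{Sym}^{rh}\,\mathbb C^r\otimes\det^{2\ell-h}$ in $L\otimes L^*\otimes\det^{2\ell}$, where $L$ is the irreducible $GL_r$-module of highest weight $\bj$. By the Pieri rule, it is $1$ if $j_i-j_{i+1}\ge h$ for all $i<r$, and $0$ otherwise. Together with $j_1\le2s$, this gives \eqref{eq:adm}.
\end{proof}

The last step is the one by which Etingof and Kirillov produce Macdonald polynomials from quantum groups \cite{EK}.

\section{Braid group representations and multivariate $q$-Racah polynomials}\label{sec:braid}

In this section $r,N\ge1$ are integers and $q,t,\tau\in(0,1)$ are arbitrary. Quantum groups return in Theorem \ref{thm:main}.

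\subsection{The spectrum}

The smallest and largest elements of $\La$ are written $\es$ and $\top=(N^r)$. Two partitions $\mu$ and $\mu\pm\delta_i$, which differ by one box in row $i$, are called neighbours. To a box $b=(i,k)$ and to $\mu\in\La$ we attach
\begin{equation}\label{eq:ga}
c_b=\tau t^{r-i}q^{2k-1},\qquad \ga_\mu(u)=\prod_{b\in\mu}\frac{u-c_b}{1-uc_b},\qquad\ga_\mu=\ga_\mu(0).
\end{equation}
We call $c_b\in(0,1)$ the content of $b$. Distinct boxes may have the same content. Note that $\ga_\mu(1)=1$ and $\ga_\mu(1/u)=\ga_\mu(u)^{-1}$.

Put $A=c_{(1,1)}$. If $r\ge2$ then $A<t$. If $r=1$ none of our statements involves $t$, so we may again assume $A<t$.

Let $\tau_i=\tau t^{r-i}$ and $x_i=x_i(\mu)=\tau_iq^{2\mu_i}$, so that $0<x_1<\dots<x_r<1$. A box added to row $i$ has content $qx_i$, and a box removed from it has content $x_i/q$. Telescoping along the rows gives
\begin{equation}\label{eq:tele}
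\frac{\ga_\mu(u)}{\ga_\mu(q^2u)}=\prod_{i=1}^r\frac{(1-uqx_i)(1-uq/x_i)}{(1-uq\tau_i)(1-uq/\tau_i)}.
\end{equation}
In particular, the functions $\ga_\mu(u)$ are pairwise distinct. We also set
\begin{equation}\label{eq:ep}
\ep_\mu=\tau_1\sum_{i=1}^r(x_i+x_i^{-1}-\tau_i-\tau_i^{-1})=\tau_1(q^{-1}-q)\sum_{b\in\mu}(c_b^{-1}-c_b).
\end{equation}
Then, for a constant $\eta\neq0$ independent of $\mu$,
\begin{equation}\label{eq:exp}
\ga_\mu(u)=\ga_\mu\bigl(1+\eta\ep_\mu u+O(u^2)\bigr).
\end{equation}

\subsection{Multivariate $q$-Racah polynomials}

We use the Koornwinder polynomials in $r$ variables, in base $q^2$, with parameters $t$ and
\begin{equation}\label{eq:param}
t_0=\tau,\qquad t_1=\tau^{-1}t^{1-r}q^{-2N},\qquad t_2=\tau^2t^{r-1}q^{2N+1},\qquad t_3=q.
\end{equation}
Let $p(y)=(1-t_0y)(1-t_1y)(1-t_2y)$. After cancelling the factor $1-t_3x_i$, the coefficients of Koornwinder's operator are
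\begin{equation}\label{eq:Phi}
\Phi_i(x)=\frac{p(x_i)}{(1-x_i^2)(1+qx_i)}\prod_{j\ne i}\frac{(1-tx_ix_j)(1-tx_i/x_j)}{(1-x_ix_j)(1-x_i/x_j)},
\end{equation}
and the operator is
\[
(\mathcal Df)(x)=\sum_{i=1}^r\sum_{\sigma=\pm1}\Phi_i(x^\sigma)\bigl(f(x_1,\dots,q^{2\sigma}x_i,\dots,x_r)-f(x)\bigr).
\]
It is triangular, for the dominance order, on the monomial basis of Laurent polynomials invariant under permutations and inversions. Its eigenvalues are the $\ep_\nu$ \cite{Ko}. By convexity, $\ep_\nu$ increases strictly along this order. Hence the monic triangular eigenfunction $p_\nu$ exists for all our parameters, and its coefficients are rational functions regular on $(0,1)^3$.

The parameters \eqref{eq:param} satisfy the self-duality condition $t_1t_2t_3=q^2t_0$. With $(y;q)_n=\prod_{k=0}^{n-1}(1-yq^k)$, the evaluation formula \cite{vD,Sa} is
\[
p_\nu(x(\es))=\prod_{i}\frac{\prod_{k=0}^3(t_k\tau_i;q^2)_{\nu_i}}{\tau_i^{\nu_i}(\tau_i^2;q^2)_{2\nu_i}}\prod_{i<j}\prod_{\sigma=\pm1}\frac{(t\tau_i\tau_j^\sigma;q^2)_{\nu_i+\sigma\nu_j}}{(\tau_i\tau_j^\sigma;q^2)_{\nu_i+\sigma\nu_j}},
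\]
which is nonzero for $\nu\in\La$. The multivariate $q$-Racah polynomials \cite{vDS} are
\[
R_\nu(\mu)=p_\nu(x(\mu))/p_\nu(x(\es)),\qquad\mu,\nu\in\La,
\]
and the duality theorem \cite{vD,Sa} states that $R_\nu(\mu)=R_\mu(\nu)$.

For $x=x(\mu)$, the numbers $\Phi_i(x^{\pm1})$ are finite. Since $t_2<x_1$ and $x_ix_j<t$ for $i\ne j$, the only factors which can vanish are $1-t_1x_1$ (when $\mu_1=N$), $1-t_0/x_r$ (when $\mu_r=0$) and $1-tx_{i+1}/x_i$ (when $\mu_i=\mu_{i+1}$). Thus $\Phi_i(x(\mu)^{\pm1})=0$ exactly when $\mu\pm\delta_i\notin\La$. So $\mathcal D$ restricts to a matrix $D$ indexed by $\La$, whose rows sum to zero and whose nonzero off-diagonal entries are
\[
D_{\mu,\mu\pm\delta_i}=\Phi_i(x(\mu)^{\pm1}).
\]
The weight function is
\begin{align}
w_\mu={}&\prod_{i}\Biggl(\frac{1-x_i^2}{\tau_i^{2\mu_i}(1-\tau_i^2)}\prod_{k=0}^2\frac{(t_k\tau_i;q^2)_{\mu_i}}{(q^2\tau_i/t_k;q^2)_{\mu_i}}\Biggr)\label{eq:w}\\
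&\times\prod_{i<j}\prod_{\sigma=\pm1}\frac{1-x_ix_j^\sigma}{1-\tau_i\tau_j^\sigma}\,\frac{(t\tau_i\tau_j^\sigma;q^2)_{\mu_i+\sigma\mu_j}}{(q^2\tau_i\tau_j^\sigma/t;q^2)_{\mu_i+\sigma\mu_j}}.\nonumber
\end{align}
Computing $w_{\mu+\delta_i}/w_\mu$ shows that $w_\mu D_{\mu\nu}=w_\nu D_{\nu\mu}$. Define
\begin{equation}\label{eq:P}
P_{\mu\nu}=w_\nu R_\nu(\mu),\qquad X_1=\operatorname{diag}(\ep_\mu).
\end{equation}
We have
\begin{equation}\label{eq:bisp}
DP=PX_1,\qquad PD=X_1P,\qquad P_{\mu\es}=1.
\end{equation}
The first relation is the difference equation. The second follows from it by duality and $w_\mu D_{\mu\nu}=w_\nu D_{\nu\mu}$.

We need one more property of $D$, proved in Appendix \ref{app:res}. Put
\begin{equation}\label{eq:Y}
Y_\mu(u)=\frac{\ga_\mu(q^2u)\,\ga_\mu(u/t)}{\ga_\mu(u)\,\ga_\mu(q^2u/t)},\qquad u_*=Ac_{(r,N)}=t_2/q.
\end{equation}
Here $Y_\es=1$, whereas $Y_\top\ne1$ by \eqref{eq:exp}. The number $u_*$ is smaller than every content.

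\begin{lem}\label{lem:res}
Let $L^*_\mu(u)=\sum_\nu D_{\mu\nu}\ga_\nu(u)/\ga_\mu(u)$. There are functions $\alpha^*(u)$ and $\beta^*(u)$, independent of $\mu$, such that $L_\mu^*=\alpha^*Y_\mu+\beta^*$. Moreover $L^*_\mu(1)=0$ and $L_\mu^*(u_*)=\ep_\top$.
\end{lem}

\subsection{Braid group representations with spectral parameter}

Let $H$ be a complex vector space with basis $(e_\mu)_{\mu\in\La}$, and let $T_1(u)e_\mu=\ga_\mu(u)e_\mu$. By a \emph{solution} we mean a rational function $T_2(u)$ with values in $\End(H)$, regular and invertible at $u=0$, such that
\begin{equation}\label{eq:YBE}
T_1(u)T_2(uv)T_1(v)=T_2(v)T_1(uv)T_2(u)
\end{equation}
and such that $(S_1S_2)^3$ is a scalar $z$, where $S_i=T_i(0)$.

Fix a solution. Setting $u=0$ in \eqref{eq:YBE} gives $S_1S_2T_1(v)=T_2(v)S_1S_2$. Hence
\[
\Delta:=S_1S_2S_1=S_2S_1S_2,\qquad\Delta^2=z,\qquad T_2(u)=\Delta T_1(u)\Delta^{-1}.
\]
The vectors $f_\mu=\Delta e_\mu$ are eigenvectors of $T_2(u)$ and of $X_2:=\Delta X_1\Delta^{-1}$. The next three propositions determine $X_2$. A value of $u$ is called generic if it avoids a suitable finite set.

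\begin{prop}\label{prop:nn}
In the basis $(e_\mu)$, the entry $(X_2)_{\mu\nu}$ vanishes unless $\mu$ and $\nu$ are equal or neighbours.
\end{prop}

\begin{proof}
From $\Delta X_2=X_1\Delta$ we get $S_2^{-1}X_1S_2=S_1X_2S_1^{-1}$. Take the coefficient of $u$ in \eqref{eq:YBE}, using \eqref{eq:exp}, and multiply on the left by $(S_1S_2)^{-1}$. This gives
\[
(S_1X_2S_1^{-1}+vX_2)\,T_1(v)=T_1(v)\,(vS_1X_2S_1^{-1}+X_2).
\]
If $(X_2)_{\mu\nu}\ne0$, it follows that
\[
\frac{\ga_\mu(v)}{\ga_\nu(v)}=\frac{v+g}{1+gv},\qquad g=\frac{\ga_\mu}{\ga_\nu}.
\]
If $g^2=1$, the ratio is constant and equal to its value $1$ at $v=1$, so $\mu=\nu$. Otherwise we may assume $|g|<1$ by exchanging $\mu$ and $\nu$. The zero $c=-g$ is then the content of a box of $\mu$, and in particular $c/q<1$. By \eqref{eq:tele}, the set $\{x_i(\mu)\}$ is obtained from $\{x_i(\nu)\}$ by replacing $c/q$ with $qc$. As both sequences are increasing, $x_i(\mu)\le x_i(\nu)$ for all $i$, that is $\mu\supset\nu$. Comparing the products of the $x_i$ gives $|\mu|=|\nu|+1$.
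\end{proof}

For $0<c<1$, put $v=c/u$ in \eqref{eq:YBE} and take images. For generic $u$,
\begin{equation}\label{eq:im}
T_1(u)\im T_2(c)=T_2(c/u)\im T_1(c).
\end{equation}
The space $\im T_1(c)$ is spanned by the $e_\mu$ such that $\mu$ has no box of content $c$, and likewise $\im T_2(c)$ by the corresponding $f_\mu$. We shall use three values of $c$. For $c=A$ only $\es$ remains. For $c=q^2A$ the partitions with $\mu_1\le1$ remain. For $c=A/t$ those with at most one row remain. Indeed, a box of content $q^2A$ cannot lie in the first column, and a box of content $A/t$ cannot lie in the first row.

Write $f_\es=\sum_\mu\phi_\mu e_\mu$, and define
\begin{equation}\label{eq:m}
m=\prod_{b\in\top}\frac{Ac_b(c_b-1)}{1-Ac_b},\qquad\overline m=\prod_{b\in\top}\frac{c_b-1}{c_b(1-Ac_b)}.
\end{equation}

\begin{prop}\label{prop:ground}
We have
\begin{equation}\label{eq:kappa}
T_1(u)f_\es=\kappa(u)\,T_2(A/u)e_\es,\qquad\kappa(u)=\prod_{b\in\top}\frac{u-Ac_b}{u-c_b^{-1}}.
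\end{equation}
Moreover $z=m/\overline m$, $\phi_\es=m$, $\phi_\top\ne0$, and $T_1(u_*)f_\es\in\mathbb Cf_\top$.
\end{prop}

\begin{proof}
By \eqref{eq:im} with $c=A$, the first equality holds for some nonzero rational function $\kappa$. Let $\La'=\{\mu:\phi_\mu\ne0\}$. For generic $u$, the vector $T_2(A/u)e_\es$ lies in the span of the $e_\mu$ with $\mu\in\La'$. Letting $u\to A$ and using $T_2(1)=1$, we find $\es\in\La'$.

Let $\pi(u)=\prod_{c\in\Sigma}(1-uc)$ be the least common denominator of the $\ga_\mu(u)$ for $\mu\in\La'$. Here $\Sigma$ is a submultiset of the contents of $\top$; let $n$ be its size. Since $ze_\es=\Delta f_\es=\sum_\mu\phi_\mu f_\mu$, the two vectors
\begin{equation}\label{eq:two}
\sum_{\mu\in\La'}\phi_\mu\,\pi(u)\ga_\mu(u)\,e_\mu,\qquad u^n\sum_{\mu\in\La'}\phi_\mu\,\pi(A/u)\ga_\mu(A/u)\,f_\mu
\end{equation}
are proportional. Each $\pi\ga_\mu$ is a polynomial of degree exactly $n$. These polynomials have no common zero, since $\es\in\La'$ and $\pi$ is minimal. Both vectors \eqref{eq:two} are therefore polynomial in $u$ and vanish nowhere, so their ratio is constant. Consequently $\kappa(u)$ is a constant multiple of $u^n\pi(A/u)/\pi(u)$.

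At $u=\infty$, we have $S_1^{-1}f_\es=S_2S_1e_\es=S_2e_\es$, so $\kappa(\infty)=1$. At $u=0$, we have $\kappa(0)e_\es=S_2S_1f_\es=\Delta f_\es=ze_\es$. Thus
\begin{equation}\label{eq:z}
\kappa(u)=\prod_{c\in\Sigma}\frac{u-Ac}{u-c^{-1}},\qquad z=\prod_{c\in\Sigma}Ac^2.
\end{equation}

We now compute $|z|$ from $z^{|\La|}=(\det S_1)^6=\prod_\mu\ga_\mu^6$. As $\mu$ runs over $\La$, the sequence $(N-\mu_1,\mu_1-\mu_2,\dots,\mu_r)$ runs over all weak compositions of $N$ into $r+1$ parts. The mean of $\mu_i$ is therefore $N(r+1-i)/(r+1)$. It follows that the means of
\[
|\mu|,\qquad\sum_{(i,k)\in\mu}(i-1),\qquad\sum_{(i,k)\in\mu}(k-1)
\]
are $rN/2$, $rN(r-1)/6$ and, by transposition, $rN(N-1)/6$. Since $c_{(i,k)}=At^{1-i}q^{2k-2}$, we obtain
\[
|z|=A^{3rN}t^{-rN(r-1)}q^{2rN(N-1)}=\prod_{b\in\top}Ac_b^2.
\]
Every factor is less than $1$. Comparison with \eqref{eq:z} shows that $\Sigma$ is the full multiset of contents of $\top$. This proves \eqref{eq:kappa} and $z=m/\overline m$. Setting $u=A$ in \eqref{eq:kappa} gives $\phi_\es=\kappa(A)=m$.

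The only partition containing all the boxes of $\top$ of content $c_{(r,N)}$ is $\top$ itself. Hence $\top\in\La'$, and $\pi\ga_\mu$ vanishes at $1/c_{(r,N)}=A/u_*$ for $\mu\ne\top$. Evaluating \eqref{eq:two} at $u_*$ gives the last claim.
\end{proof}

\begin{prop}\label{prop:D}
All the $\phi_\mu$ are nonzero, and $(X_2)_{\mu\nu}\,\phi_\nu/\phi_\mu=D_{\mu\nu}$.
\end{prop}

\begin{proof}
Let $E_{\rm col}$, $E_{\rm row}$, $F_{\rm col}$, $F_{\rm row}$ be the images of $T_1(q^2A)$, $T_1(A/t)$, $T_2(q^2A)$, $T_2(A/t)$. For generic $u$, equation \eqref{eq:im} gives
\begin{equation}\label{eq:flags}
T_1(q^2u)F_{\rm col}=T_2(A/u)E_{\rm col},\qquad T_1(u/t)F_{\rm row}=T_2(A/u)E_{\rm row}.
\end{equation}
The intersection of these two spaces is the plane
\[
W(u)=T_2(A/u)\operatorname{span}(e_\es,e_{(1)}).
\]
By \eqref{eq:kappa}, it contains $T_1(u)f_\es$. Therefore, for generic $u$,
\[
T_1(q^2u)^{-1}T_1(u)f_\es\in F_{\rm col},\qquad T_1(u/t)^{-1}T_1(u)f_\es\in F_{\rm row}.
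\]
Replace $u$ by $u/t$ in the first relation and by $q^2u$ in the second. We find that
\[
T_1(q^2u)T_1(u/t)T_1(q^2u/t)^{-1}f_\es=\sum_\mu\phi_\mu\ga_\mu(u)Y_\mu(u)e_\mu
\]
lies in both spaces \eqref{eq:flags}, hence in $W(u)$. This vector is not proportional to $T_1(u)f_\es$, because $\phi_\es\phi_\top\ne0$ and $Y_\top\ne Y_\es$. The two vectors thus span $W(u)$.

By Proposition \ref{prop:nn}, the plane $W(u)$ also contains
\[
X_2T_1(u)f_\es=\kappa(u)T_2(A/u)X_2e_\es .
\]
So there are scalars $\alpha(u),\beta(u)$ such that, for every $\mu\in\La'$,
\begin{equation}\label{eq:L}
L_\mu(u):=\sum_\nu\frac{(X_2)_{\mu\nu}\,\phi_\nu}{\phi_\mu}\,\frac{\ga_\nu(u)}{\ga_\mu(u)}=\alpha(u)Y_\mu(u)+\beta(u).
\end{equation}

The vectors $T_1(1)f_\es$ and $T_1(u_*)f_\es$ are eigenvectors of $X_2$, with eigenvalues $0$ and $\ep_\top$. Hence $L_\mu(1)=0$ and $L_\mu(u_*)=\ep_\top$, as for $L_\mu^*$ in Lemma \ref{lem:res}. Each of $\es$ and $\top$ has exactly one neighbour. For these two partitions, $L_\mu$ and $L_\mu^*$ are affine functions of the same M\"obius function of $u$, and they agree at two points. So $L_\es=L_\es^*$ and $L_\top=L_\top^*$. Since $Y_\top\ne Y_\es$, this forces $\alpha=\alpha^*$ and $\beta=\beta^*$. Consequently $L_\mu=L_\mu^*$ for all $\mu\in\La'$.

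For the neighbours $\nu=\mu+\delta_i$ and $\nu=\mu-\delta_i$, the ratio $\ga_\nu(u)/\ga_\mu(u)$ has a single pole, at $1/(qx_i)>1$ and at $x_i/q<1$ respectively. These poles are distinct, so the ratios and the constant $1$ are linearly independent. Thus $(X_2)_{\mu\nu}\phi_\nu/\phi_\mu=D_{\mu\nu}$ for $\mu\in\La'$ and all $\nu$. As $D_{\mu\nu}\ne0$ for neighbours, $\La'$ contains the neighbours of each of its elements. Hence $\La'=\La$.
\end{proof}

\subsection{Relating the braid group representations to the polynomials}

We can now solve the Yang--Baxter equation.

\begin{thm}\label{thm:rigid}
Let $r,N\ge1$ and $q,t,\tau\in(0,1)$. For any solution, the vectors $e_\mu$ can be rescaled so that
\begin{equation}\label{eq:main}
S_1S_2S_1=mP,\qquad(S_1S_2S_1)^{-1}=\overline mP,\qquad T_2(u)=PT_1(u)P^{-1},
\end{equation}
where $P$, $m$ and $\overline m$ are given by \eqref{eq:P} and \eqref{eq:m}.
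\end{thm}

\begin{proof}
Replace $e_\mu$ by $\phi_\mu e_\mu/m$. This leaves $e_\es$ unchanged. In the new basis, $X_2=D$ and $\Delta e_\es=m\sum_\mu e_\mu$. By \eqref{eq:bisp}, the matrix $Q=\Delta-mP$ satisfies
\[
DQ=QX_1,\qquad QD=X_1Q,
\]
and its column $Q_\es$ is zero. Suppose that a column $Q_\nu$ is zero. The second relation gives $\sum_\xi D_{\xi\nu}Q_\xi=0$, where $\xi$ runs over the neighbours of $\nu$. The first gives $DQ_\xi=\ep_\xi Q_\xi$. By \eqref{eq:ep}, the numbers $\ep_\xi$ for these neighbours are pairwise distinct. Since $D_{\xi\nu}\ne0$, all these $Q_\xi$ vanish. By induction $Q=0$.

The other two formulas follow from $\Delta^2=m/\overline m$ and $T_2(u)=\Delta T_1(u)\Delta^{-1}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(\g,\omega)$ be of tube type, and let $\lambda$ be admissible with data $(a,h,N)$, $N\ge1$; for instance, let $\lambda$ be one of the weights of Proposition \ref{prop:adm}. Put
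\[
\tau=q^{2a+1},\qquad t=q^{d+2h}.
\]
Let $S_1,S_2$ be the braidings of $U_q(\g)$ on $H_\lambda$, both divided by the eigenvalue corresponding to $\mu=\es$ in \eqref{eq:adm}. Then $H_\lambda$ has a basis adapted to \eqref{eq:H} in which $S_1=\operatorname{diag}(\ga_\mu)$ and
\[
S_1S_2S_1=mP,\qquad(S_1S_2S_1)^{-1}=\overline mP.
\]
The columns of $P$ form a basis adapted to the coupling of the last two factors. In other words, $P$ is the Racah matrix of $H_\lambda$.
\end{thm}

\begin{proof}
Let $T_i(u)$ be the action of $\check R_i(u)$ on $H_\lambda$, divided by the value of \eqref{eq:Reig} at $j_i=a+h(r-i)$. The factor of \eqref{eq:Reig} coming from the box $(i,k)$ of $\mu$ involves $q^{2a+2k+(d+2h)(r-i)}=c_{(i,k)}$. So $T_1(u)$ acts by $\ga_\mu(u)$ on the summand \eqref{eq:adm}. Equation \eqref{eq:YBE} holds by Proposition \ref{prop:R}. Up to a scalar, the full twist acts on $M_s^{\otimes3}$ as a power of the ribbon element, so it is a scalar on $H_\lambda$. Theorem \ref{thm:rigid} therefore applies. The columns of $P$ are eigenvectors of $T_2(u)$ with the distinct eigenvalues $\ga_\mu(u)$, which proves the last claim.
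\end{proof}

\begin{corollary}\label{cor:rep}
For all $r,N\ge1$ and $q,t,\tau\in(0,1)$, there is exactly one solution up to rescaling of the basis, namely $T_2(u)=m\overline m\,PT_1(u)P$. In particular, $S_1=\operatorname{diag}(\ga_\mu)$ and the matrix $S_2$ with entries
\[
(S_2)_{\mu\nu}=m\,\ga_\mu^{-1}\ga_\nu^{-1}\,w_\nu\,R_\nu(\mu)
\]
represent the braid group on three strands in dimension $\binom{N+r}{r}$.
\end{corollary}

\begin{proof}
Uniqueness is Theorem \ref{thm:rigid}. For existence, we must check that this $T_2(u)$ satisfies \eqref{eq:YBE}, that $m\overline mP^2=1$, and that $S_1S_2S_1=mP$. For fixed $r$ and $N$, these are identities between rational functions of $q,t,\tau,u,v$.

Let $r\ge2$. Given integers $a,h\ge0$, apply Proposition \ref{prop:adm}(ii) with $2s=N+a+h(r-1)$ and $\ell=s+a$. By Theorem \ref{thm:main} and its proof, the identities hold for $(t,\tau)=(q^{2+2h},q^{2a+1})$ and every $q\in(0,1)$. These points are Zariski dense, so the identities hold in general. If $r=1$, then $t$ does not occur and $h=0$ suffices.
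\end{proof}

\begin{rem}\rm
For $\g=\gsl_2$, we have $r=1$, $c_{(1,k)}=q^{2a+2k}$ and $\ga_j=(-1)^jq^{j(j+2a+1)}$. The weight $w_j$ is the coefficient $\beta_j^2$ of \cite{CVZ}, and
\[
m=q^{2N(3a+N+2)}\frac{(q^{-2(a+N)};q^2)_N}{(q^{4(a+1)};q^2)_N}.
\]
Theorem \ref{thm:main} thus reduces to \eqref{eq:old}. The matrices $X_1,X_2$ are then affine functions of the two intermediate Casimir elements.
\end{rem}

\begin{rem}\label{rem:levi}\rm
Up to diagram automorphisms, the cominuscule pairs missing from our table are $(\gsl_n,\omega_k)$ with $n\ne2k$, $(\gso_{4r+2},\omega_{2r+1})$ and $(\mathfrak e_6,\omega_1)$. Their Dynkin diagrams contain a subdiagram of tube type through the marked node, namely $A_{2r-1}$ with $r=\min(k,n-k)$, $D_{2r}$ and $D_5$. Suppose that $6s\omega-\lambda$ is a sum of simple roots of this subdiagram. The highest weight vectors of weight $\lambda$ in $V(2s\omega)^{\otimes3}$ are then those of the module $M_s^{\otimes3}$ of the corresponding subalgebra, and the two braidings agree on them up to a scalar. Theorem \ref{thm:main} describes these spaces whenever the restriction of $\lambda$ is admissible. It therefore applies to every cominuscule weight.
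\end{rem}

\begin{rem}\label{rem:sharp}\rm
The hypothesis on the full twist cannot be removed from Theorem \ref{thm:rigid}, since $T_2=T_1$ satisfies \eqref{eq:YBE}. It holds automatically when the $T_i(u)$ act irreducibly.

Nor can admissibility be weakened in Theorem \ref{thm:main} to the absence of multiplicities in \eqref{eq:H}. Take $\g=\gsl_6$, $s=1$ and the partition $\lambda=(6,5,3,2,1,1)$. By the Littlewood--Richardson rule, exactly the four labels $\bj=(2,j_2,j_3)$ with $j_2\in\{1,2\}$ and $j_3\in\{0,1\}$ occur, once each. Join two eigenvalues \eqref{eq:Reig} when their ratio has degree one. The resulting graph is a cycle, whereas a spectrum \eqref{eq:ga} with four elements gives a path.
\end{rem}

\section{Formulas for multivariate $q$-Racah polynomials}\label{sec:formulas}

By Corollary \ref{cor:rep}, the matrix relations of Section \ref{sec:braid} hold for all $q,t,\tau\in(0,1)$. We write three of them in components. Identities of this kind for the Koornwinder polynomials are known from other methods \cite{vDS,St,Ra}. What is specific here is their derivation from the braid group.

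\subsection{Orthogonality relation}

The equation $m\overline mP^2=1$ is the orthogonality relation of \cite{vDS} for the parameters \eqref{eq:param}:
\begin{equation}\label{eq:orth}
\sum_{\xi\in\La}w_\xi\,R_\mu(\xi)R_\nu(\xi)=\frac{\delta_{\mu\nu}}{w_\nu}\prod_{b\in\top}\frac{(1-Ac_b)^2}{A(1-c_b)^2}.
\end{equation}

\subsection{Addition formula and a summation with a free parameter}

The first formula below extends \cite[Proposition 4.1]{CVZ} to $r$ variables.

\begin{prop}
For $\mu,\nu\in\La$, and identically in $v$,
\begin{align}
\sum_{\xi\in\La}w_\xi\,\ga_\xi^{-1}R_\mu(\xi)R_\nu(\xi)&=m^{-1}\ga_\mu\ga_\nu\,R_\mu(\nu),\label{eq:add}\\
\sum_{\xi\in\La}w_\xi\,\ga_\xi(v)\,R_\mu(\xi)&=\ga_\mu(A/v)\prod_{b\in\top}\frac{(1-Ac_b)(v-Ac_b)}{A(1-c_b)(1-vc_b)}.\label{eq:sum}
\end{align}
\end{prop}

\begin{proof}
Insert $S_2=mS_1^{-1}PS_1^{-1}$ into $S_2S_1S_2=mP$. This gives $mPS_1^{-1}P=S_1PS_1$, whose entries are \eqref{eq:add}.

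Next take $u=A/v$ in \eqref{eq:kappa}, with $f_\es=m\sum_\mu e_\mu$ and $T_2(v)=m\overline mPT_1(v)P$. The component along $e_\mu$ reads
\[
\ga_\mu(A/v)=\overline m\,\kappa(A/v)\sum_\xi w_\xi\ga_\xi(v)R_\xi(\mu),
\]
which is \eqref{eq:sum} by duality.
\end{proof}

\section{Conclusion}

The half twist on the admissible multiplicity spaces of $U_q(\g)$ is a multiple of a matrix of multivariate $q$-Racah polynomials, for every cominuscule weight. The Lie algebra enters only through the two integers $r$ and $d$. The reason is that the Yang--Baxter equation, taken at three special values of the spectral parameter, forces the second intermediate operator to be Koornwinder's difference operator.

Two cases are not covered. The first is that of the spaces $H_\lambda$ which are not admissible; Remark \ref{rem:sharp} shows that the answer must take another form there, even without multiplicities. The second is that of three different modules, where the polynomials which are not self-dual should appear. Our proof that $\phi_\es\ne0$ uses $T_2(1)=1$, which has no counterpart in that setting.

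\appendix

\section{Spectral decomposition of the $R$-matrix}\label{app:R}

We prove Proposition \ref{prop:R}, using the following known facts.

\begin{itemize}
\item[(a)] If $V(\lambda)^{\otimes2}$ is multiplicity free, the braiding acts on the component $V(\nu)$ by $\pm q^{(\nu,\nu+2\rho)/2-(\lambda,\lambda+2\rho)}$. The sign is that of the flip on the classical component \cite{LR}.
\item[(b)] Since $\omega$ is cominuscule, the action on $M_s$ extends to the untwisted quantum affine algebra, as a Kirillov--Reshetikhin module \cite{Ch,He}. Let $M_s(y)$ be its twist by $E_0\mapsto yE_0$, $F_0\mapsto y^{-1}F_0$.
\item[(c)] For generic $y_1/y_2$, the module $M_s(y_1)\otimes M_s(y_2)$ is irreducible. The normalized intertwiner to $M_s(y_2)\otimes M_s(y_1)$ is a rational function $\check R(u)$ of $u=(y_1/y_2)^{\pm1}$ which satisfies the Yang--Baxter equation. For the appropriate choice of sign, $\check R(0)$ is proportional to the braiding of $U_q(\g)$ \cite{FR,EFK}.
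\end{itemize}

Let $\chi_\bj(u)$ be the eigenvalue of this intertwiner on $M_\bj\subset M_s^{\otimes2}$. Realize the classical module $M_s$ by polynomials on the big cell of the flag variety of $\omega$, which is a vector space. A highest weight vector of $M_\bj$ is then a function of the difference of the two arguments, homogeneous of degree $2rs-|\bj|$. So the sign in (a) is $(-1)^{2rs-|\bj|}$. By \eqref{eq:beta}, up to a common factor,
\begin{equation}\label{eq:chi0}
\chi_\bj(0)=(-1)^{|\bj|}q^{\sum_ij_i(j_i+1+d(r-i))}=\prod_{i=1}^r\prod_{k=1}^{j_i}\bigl(-q^{2k+d(r-i)}\bigr).
\end{equation}

We use the coproduct $E_i\mapsto E_i\otimes1+K_i\otimes E_i$, $F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i$. Each of the elements $E_0$ and $F_0K_0$ acts on $M_s(y_1)\otimes M_s(y_2)$ as a multiple of $uB+B'$, where $B$ and $B'$ do not depend on $u$. The intertwining relation is
\[
\check R(u)(uB+B')=(B+uB')\check R(u).
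\]
Consider the blocks mapping $M_\bj$ to $M_\bi$, and put $g=\chi_\bi(0)/\chi_\bj(0)$. At $u=0$ we get $B_{\bi\bj}=gB'_{\bi\bj}$. Hence, if the block of $uB+B'$ is nonzero,
\begin{equation}\label{eq:edge}
\frac{\chi_\bi(u)}{\chi_\bj(u)}=\frac{u+g}{1+gu}.
\end{equation}

Under the adjoint action of $U_q(\g)$, the element $E_0$ is a lowest weight vector of weight $-\theta$, and $F_0K_0$ is a highest weight vector of weight $\theta$. A nonzero block therefore generates a copy of $V(\theta)$ in $\Hom(M_\bj,M_\bi)$, so that $M_\bi\subset V(\theta)\otimes M_\bj$. The difference of the two highest weights is then zero or a root. It is also an integer combination of the orthogonal long roots $\beta_k$, so it is zero or some $\pm\beta_k$.

Thus nonzero off-diagonal blocks only join labels which differ by one box. By \eqref{eq:chi0} and \eqref{eq:edge}, the quotient of $\chi_\bj(u)$ by \eqref{eq:Reig} is the same for two such labels. By irreducibility, these blocks connect all the labels. So $\chi_\bj(u)$ equals \eqref{eq:Reig} up to a common scalar function, which does not affect the Yang--Baxter equation. \qed

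\section{A partial fraction identity}\label{app:res}

We prove Lemma \ref{lem:res}. The residue computation is of the kind used for the kernel identities of Koornwinder's operator \cite{KNS}.

For $x=x(\mu)$ and $\sigma=\pm1$, we have
\[
\frac{\ga_{\mu+\sigma\delta_i}(u)}{\ga_\mu(u)}-1=\frac{u-qx_i^\sigma}{1-uqx_i^\sigma}-1=\frac{(u-1)(1+qx_i^\sigma)}{1-uqx_i^\sigma}.
\]
Therefore $L_\mu^*(u)=L(u;x(\mu))$, where
\[
L(u;x)=(u-1)\sum_{i,\sigma}\frac{(1+qx_i^\sigma)\Phi_i(x^\sigma)}{1-uqx_i^\sigma}.
\]
In particular $L^*_\mu(1)=0$. For generic $x$ and $u$, consider the differential
\[
\frac{p(y)\,\Pi(y)}{(1-ty^2)(1-uqy)}\,\frac{dy}{y},\qquad\Pi(y)=\prod_{j=1}^r\frac{(1-tyx_j)(1-ty/x_j)}{(1-yx_j)(1-y/x_j)}.
\]
Its residue at $y=x_i^\sigma$ is $-(1-t)(1+qx_i^\sigma)\Phi_i(x^\sigma)/(1-uqx_i^\sigma)$. At the points $0$, $\infty$ and $\pm t^{-1/2}$, the poles are at most simple, and $\Pi$ takes the values $1$, $t^{2r}$ and $t^r$. The residues at these points are thus independent of $x$. The remaining pole is $y_0=1/(uq)$. The residue theorem gives
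\begin{equation}\label{eq:resid}
L(u;x)=\frac{(1-u)\,p(y_0)}{(1-t)(1-ty_0^2)}\,\Pi(y_0)+\beta^*(u),
\end{equation}
with $\beta^*$ independent of $x$. This extends by continuity to $x=x(\mu)$. By \eqref{eq:tele},
\[
\Pi(y_0)=t^{2r}\prod_{j=1}^r\frac{(1-uqx_j/t)(1-uq/(tx_j))}{(1-uqx_j)(1-uq/x_j)}
\]
is the product of $Y_\mu(u)$ by a function independent of $\mu$. This proves the first claim.

At $u=u_*$ we have $y_0=1/t_2$, so $p(y_0)=0$. The denominators in the first term of \eqref{eq:resid} do not vanish there, since $t_2<x_1$ and $t_2<A<t$. Hence $L_\mu^*(u_*)$ is independent of $\mu$. For $\mu=\es$ only $\Phi_1(x)$ contributes, and the product in \eqref{eq:Phi} telescopes:
\[
(1+q\tau_1)\,\Phi_1(x(\es))=(1-q^{-2N})(1-t_2\tau_1)\,\frac{1-t^r}{1-t}.
\]
It follows that
\[
L_\es^*(u_*)=(1-\tau^2t^{r-1}q^{2N})(q^{-2N}-1)\,\frac{1-t^r}{1-t},
\]
which equals $\ep_\top$ by \eqref{eq:ep}. \qed

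\begin{thebibliography}{99}

\bibitem{AMS} V. Alekseev, An. Morozov, A. Sleptsov, \emph{Interplay between symmetries of quantum 6-j symbols and the eigenvalue hypothesis}, arXiv:1909.07601.

\bibitem{Ch} V. Chari, \emph{On the fermionic formula and the Kirillov--Reshetikhin conjecture}, Int. Math. Res. Not. (2001), 629--654.

\bibitem{CPVZ} N. Cramp\'e, L. Poulain d'Andecy, L. Vinet, M. Zaimi, \emph{Askey--Wilson braid algebra and centralizer of $U_q(\gsl_2)$}, arXiv:2206.11150.

\bibitem{CVZ} N. Cramp\'e, L. Vinet, M. Zaimi, \emph{Braid group and $q$-Racah polynomials}, arXiv:2106.02416.

\bibitem{Cu} B. Curtin, \emph{Spin Leonard pairs}, Ramanujan J. 13 (2007), 319--332.

\bibitem{DGZ} G.W. Delius, M.D. Gould, Y.-Z. Zhang, \emph{On the construction of trigonometric solutions of the Yang--Baxter equation}, Nucl. Phys. B 432 (1994), 377--403.

\bibitem{vD} J.F. van Diejen, \emph{Self-dual Koornwinder--Macdonald polynomials}, Invent. Math. 126 (1996), 319--339.

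\bibitem{vDS} J.F. van Diejen, J.V. Stokman, \emph{Multivariable $q$-Racah polynomials}, Duke Math. J. 91 (1998), 89--136.

\bibitem{EFK} P. Etingof, I. Frenkel, A. Kirillov Jr., \emph{Lectures on representation theory and Knizhnik--Zamolodchikov equations}, Amer. Math. Soc., 1998.

\bibitem{EK} P. Etingof, A. Kirillov Jr., \emph{Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. 1 (1994), 279--296.

\bibitem{FZ} H. Fang, T. Zhou, \emph{Rectangular cyclotomic expansions of colored HOMFLY--PT polynomials}, arXiv:2610.00303.

\bibitem{FR} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. 146 (1992), 1--60.

\bibitem{GIV} V.X. Genest, P. Iliev, L. Vinet, \emph{Coupling coefficients of $su_q(1,1)$ and multivariate $q$-Racah polynomials}, arXiv:1702.04626.

\bibitem{He} D. Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. 596 (2006), 63--87.

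\bibitem{IMMM} H. Itoyama, A. Mironov, A. Morozov, An. Morozov, \emph{Eigenvalue hypothesis for Racah matrices and HOMFLY polynomials for 3-strand knots in any symmetric and antisymmetric representations}, arXiv:1209.6304.

\bibitem{KR} A.N. Kirillov, N.Yu. Reshetikhin, \emph{Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989, 285--339.

\bibitem{KNS} Y. Komori, M. Noumi, J. Shiraishi, \emph{Kernel functions for difference operators of Ruijsenaars type and their applications}, SIGMA 5 (2009), 054.

\bibitem{KM} Ya. Kononov, A. Morozov, \emph{Determinantal representation of colored HOMFLY for double braids}, arXiv:2609.09437.

\bibitem{Ko} T.H. Koornwinder, \emph{Askey--Wilson polynomials for root systems of type $BC$}, Contemp. Math. 138 (1992), 189--204.

\bibitem{LR} R. Leduc, A. Ram, \emph{A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras}, Adv. Math. 125 (1997), 1--94.

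\bibitem{Li} P. Littelmann, \emph{On spherical double cones}, J. Algebra 166 (1994), 142--157.

\bibitem{MMS} A. Mironov, A. Morozov, A. Sleptsov, \emph{On $6j$-symbols for symmetric representations of $U_q(\mathfrak{su}_N)$}, arXiv:1709.02290.

\bibitem{Ra} E.M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups 10 (2005), 63--132.

\bibitem{Sa} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. 150 (1999), 267--282.

\bibitem{St} J.V. Stokman, \emph{Difference Fourier transforms for nonreduced root systems}, arXiv:math/0111221.

\end{thebibliography}

\end{document}
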